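\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\tr}{\textrm{tr}}
\newcommand{\Var}{\textrm{Var}\,}
\newcommand{\bK}{\bar{K}}
\newcommand{\hW}{\hat{W}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Huge \bf Sharp and Rough Boundaries of\\
\vspace{.3cm}
Gravitational Subregions}

\vspace{2cm}
{\bf Abstract}

\vspace{.5cm}
\end{center}
To define a gravitational subregion one needs a rule that locates its boundary in a fluctuating metric. A classical analysis by Camps singled out extremal surfaces, up to an obstruction proportional to the traceless extrinsic curvature. We answer the corresponding quantum question for linearised gravity in a Hadamard state, around any Einstein spacetime of dimension $D\geq4$ and for any closed spacelike surface of codimension two. Every rule that reads the metric within a distance $\epsilon$ of the surface leaves its position with a variance of at least $4G\,m\log(1/\epsilon)$ to leading order, and we construct a rule that attains this bound. The coefficient $m$ does not depend on the state. It is given by the Green function of an elliptic operator, which combines the gravitational symplectic form with a shear viscosity $1/16\pi G$. Apart from finitely many zero modes, the variance can be kept bounded if and only if the surface is totally geodesic, and extremality is then a rule that does it. Extremal surfaces with shear are logarithmically rough, as are non-extremal ones.

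\newpage
\section{Introduction}
Holography assigns entropies to regions of a gravitating spacetime. The relevant quantity is
\begin{equation}
S_{\textrm{gen}}=\frac{A}{4G}+S_{\textrm{bulk}}\,,
\label{eq:Sgen}
\end{equation}
evaluated on a codimension-2 surface $\gamma$ \cite{RT,HRT,FLM,EW}, and the fields counted by $S_{\textrm{bulk}}$ include the graviton. For this field it is not obvious what `one side of $\gamma$' means. Diffeomorphisms move $\gamma$, so a subregion is specified only once we have a rule that finds $\gamma$ in every nearby metric.

Building on \cite{HW,JLMS}, Camps \cite{Camps} asked for boundary conditions under which diffeomorphisms at $\gamma$ remain null directions of the symplectic form. He arrived at extremal surfaces, $K_a=\delta K_a=0$, with superselection sectors labelled by the conformal metric $\bar h_{ij}$ of $\gamma$. One term of the symplectic form survived, and he removed it by requiring $\bK^{ij}{}_a\,\delta\bar h_{ij}=0$, where $\bK_{ija}$ is the traceless extrinsic curvature. This argument is classical and examines one natural set of conditions. It leaves open whether other rules would work, and whether any of them can be imposed on a quantum field.

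Later work has mostly taken a rule as given. Colin-Ellerin, Lin and Penington \cite{CLP} define \eqref{eq:Sgen} for gravitons by promoting the displacement of the extremal surface to an operator, and test the definition on an AdS-Rindler horizon. Graviton entanglement has been studied for spheres \cite{BC} and Rindler horizons \cite{BCE}, and subregion algebras for cuts of null surfaces \cite{CF}. There are also calculations of the quantum width of horizons for specific definitions of that width \cite{Marolf,VZ,FSV}.\footnote{Alternatively one can add the embedding of $\gamma$ to phase space as an edge mode \cite{DF}. A rule then expresses the edge mode in terms of the metric, and our results say how much it must fluctuate.} We know of no earlier bound that holds for all rules, nor of a criterion for a general surface.

This paper gives both. Let $X_\epsilon$ be the displacement of $\gamma$, smeared along $\gamma$ with a smooth field $f$, as determined by a rule that reads the metric within a distance $\epsilon$. We show that
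\begin{equation}
\min_{\textrm{rules}}\ \liminf_{\epsilon\to0}\ \frac{\Var X_\epsilon}{\log(1/\epsilon)}=4G\,m(f)\,,
\label{eq:intro}
\end{equation}
where $m(f)=\langle f,L^{-1}f\rangle$ and $L$ is an explicit elliptic operator on $\gamma$. The rule may involve any number of derivatives, and may be non-local along $\gamma$. Leaving aside finitely many zero modes, $m$ vanishes for all normal displacements exactly when $K_{ija}=0$. The condition for a sharp boundary is therefore that the whole extrinsic curvature vanish, rather than its trace, and this condition is both necessary and sufficient.

The idea behind the bound is the uncertainty principle. We build a graviton configuration that is a diffeomorphism close to $\gamma$, and is switched off logarithmically away from it. Every rule must report that this configuration has displaced $\gamma$. But its generator has a variance of order $1/\log(1/\epsilon)$, so the position must have a variance of order $\log(1/\epsilon)$.

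\section{Gauge conditions and their fluctuations}\label{sec:gen}
This section collects what we need about quantised linear gauge theories. It applies both to the photon and to the graviton; see \cite{FH} for the latter.

Let $u=(\delta q,\delta\pi)$ be a perturbation of the fields and momenta on a Cauchy slice $\Sigma$. All data and gauge parameters are smooth. We write $\Phi u=0$ for the linearised constraints, and call any $u$ that obeys them a solution. A gauge parameter $\zeta$ generates a solution $g_\zeta$, and
\begin{equation}
W(u,u')=\int_\Sigma\left(\delta q\,\delta\pi'-\delta q'\,\delta\pi\right),\qquad W(g_\zeta,u)=\int_\Sigma\zeta\cdot\Phi u\,,
\label{eq:W}
\end{equation}
where the second identity holds if $u$ or $\zeta$ has compact support.

For each compactly supported solution $w$, the function $W(w,\cdot)$ is gauge invariant. It is quantised as an operator $\hW(w)$ with $[\hW(w),\hW(u)]=iW(w,u)$. In any state, then,
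\begin{equation}
\Var\hW(w)\;\Var\hW(u)\geq\tfrac14\,W(w,u)^2\,.
\label{eq:Rob}
\end{equation}

We consider Hadamard states, by which we mean that the two-point function of gauge-invariant observables agrees with the Hadamard parametrix of Lorenz or de Donder gauge up to a smooth kernel.\footnote{For constructions of graviton Hadamard states on curved backgrounds see \cite{Gerard,GMoW}.} We use only the following property:
\begin{itemize}
\item[(H)] For solutions supported in a fixed compact set, $\Var\hW(u)=\langle u,Mu\rangle$. Here $M$ is a symmetric matrix of classical pseudodifferential operators, whose $\delta q\,\delta q$, mixed, and $\delta\pi\,\delta\pi$ entries have orders $1$, $0$ and $-1$. On physical polarisations its principal symbol is
\begin{equation}
\frac12\left(\mu\,|k|\,|\delta q|^2+\frac{|\delta\pi|^2}{\mu\,|k|}\right).
\label{eq:H}
\end{equation}
\end{itemize}
Physical polarisations are those transverse to the wave vector $k$ and, for the graviton, traceless. The constant $\mu$ is $1$ for the photon and $1/32\pi G$ for the graviton. Property (H) says that short waves are in their ground state. It follows because the Cauchy data of the parametrix are pseudodifferential, with the principal symbol of flat space \cite{GMW}. The map from $u$ to covariant-gauge Cauchy data is differential, and leaves physical polarisations unchanged at leading order.

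We measure data with the Sobolev norms
\begin{equation}
\|u\|_s=\|\delta q\|_{H^s}+\|\delta\pi\|_{H^{s-1}}\,.
\end{equation}
For supports in a fixed compact set we have $|W(u,u')|\leq C\|u\|_{1/2}\|u'\|_{1/2}$ and $|\langle u,Mu'\rangle|\leq C\|u\|_0\|u'\|_1$.

\subsection{Gauge conditions on the boundary of a subregion}\label{sec:est}
Let $\gamma$ be a closed, connected, two-sided hypersurface of $\Sigma$. Near it the metric of $\Sigma$ is $dx^2+h_{ij}(x)$, with $\gamma$ at $x=0$. We fix a collar $|x|<6x_1$ on which these coordinates are regular, and call its level surfaces $\gamma_x$. We write $\langle f,\eta\rangle=\int_\gamma\sqrt h\,f\cdot\eta$. For tensors on $\gamma$, $(\cdot,\cdot)$ and $\|\cdot\|$ are the $L^2$ product and norm.

A rule that locates $\gamma$ is a function of the fields that detects the gauge parameter on $\gamma$. For instance, extremality detects a displacement $\eta$ through the change it makes in $K_a$. At leading order in the fluctuations every rule is linear. A rule is not gauge invariant, since it gives the position of $\gamma$ in whatever coordinates are in use. We obtain an observable by comparing it with a reference.

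Accordingly, we call a family of observables $X_\epsilon=\hW(w_\epsilon)$ an \emph{estimate for $f$} if on solutions
\begin{equation}
W(w_\epsilon,u)=F_\epsilon(u)-R_\epsilon(u)\,,
\end{equation}
where $F_\epsilon$ and $R_\epsilon$ are linear and
\begin{itemize}
\item[(i)] $F_\epsilon(u)$ depends only on $u$ in $|x|<\epsilon$;
\item[(ii)] $F_\epsilon(g_\eta)\to\langle f,\eta\rangle$ as $\epsilon\to0$, for every $\eta$;
\item[(iii)] $|R_\epsilon(u)|\leq C\|u\|_{1/2}$ for $u$ supported in the collar, with $C$ independent of $\epsilon$.
\end{itemize}
Conditions (i) and (ii) say that $F_\epsilon$ is a rule of thickness $\epsilon$. They allow, for example, rules that use curvature scalars as landmarks. Condition (iii) says that the reference is not itself singular; without it we could take $R_\epsilon=F_\epsilon$. An elliptic gauge condition on $\Sigma$, such as Coulomb gauge, gives a reference of this kind. It assigns to $u$ a gauge parameter in $H^{3/2}$, whose restriction to $\gamma$ is bounded by the trace theorem. One may thus think of $X_\epsilon$ as the position of the surface in a regular gauge.

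We will use two profiles $\chi(x)$. Let $b$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\vartheta$ decrease smoothly from $1$ to $0$ across $[-\frac12,\frac12]$. With $\ell=\log(x_1/\epsilon)$, define the step and the plateau\footnote{The plateau is the standard logarithmic cutoff, which shows that $H^{1/2}$ functions cannot be restricted to a hypersurface. The $H^{1/2}\oplus H^{-1/2}$ topology of Hadamard states is discussed for scalars in \cite{Verch}.}
\begin{equation}
\chi_{\textrm{s}}(x)=\vartheta(x/\epsilon)\,b(x/x_1)\,,\qquad
\chi_{\textrm{p}}(x)=\frac1\ell\int_\epsilon^{x_1}\frac{da}{a}\,b(x/a)\,.
\end{equation}
The plateau equals $1$ for $|x|\leq\epsilon$, and $x\chi_{\textrm{p}}'=[b(x/\epsilon)-b(x/x_1)]/\ell$. Setting $e=1$ for the step and $e=1/\ell$ for the plateau, both profiles obey
\begin{equation}
\|\chi\|_{L^2}+\|x\chi'\|_{L^2}=O(e)\,.
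\label{eq:e}
\end{equation}
Their seminorms $[\chi]^2=\int\frac{dk}{2\pi}|k|\,|\hat\chi(k)|^2$ are
\begin{equation}
[\chi_{\textrm{s}}]^2=\frac{\ell}{\pi}+O(1)\,,\qquad[\chi_{\textrm{p}}]^2=\frac{\pi}{\ell}+O(\ell^{-2})\,.
\label{eq:semi}
\end{equation}
Indeed, $|k\hat\chi_{\textrm{s}}|$ and $\ell\,|k\hat\chi_{\textrm{p}}|=\big|\int_{\epsilon k}^{x_1k}\hat b\,\big|$ approach $1$ and $\pi$ in the window $1/x_1\ll|k|\ll1/\epsilon$. They vanish linearly below the window and rapidly above it, so its ends contribute $O(1)$ to the logarithmic integrals.

Now let $s$ and $t$ be tensors tangent to $\gamma$, traceless in the case of the graviton, and extended independently of $x$. Suppose that
\begin{equation}
u=u_0+u_1\,,\qquad u_0=\left(\mu^{-1/2}\chi\,s,\ \mu^{1/2}\chi'\sqrt h\,t\right),\qquad\|u_1\|_1=O(e)\,,
\label{eq:form}
\end{equation}
is a solution supported in a fixed compact part of the collar. Then
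\begin{equation}
\Var\hW(u)=\tfrac12\left(\|s\|^2+\|t\|^2\right)[\chi]^2+O(e^2)\,.
\label{eq:var}
\end{equation}
To prove this, note that $\|u_0\|_0=O(e)$, so all terms containing $u_1$ are $O(e^2)$. Integrating over $\gamma$ gives $\langle u_0,Mu_0\rangle=\langle\chi,P\chi\rangle$, with $P$ a pseudodifferential operator of order one in $x$. The Fourier transforms of $s$ and $t$ along $\gamma$ decay rapidly, so the principal symbol of $P$ is obtained by evaluating that of $M$ on the covector $k\,dx$. For this covector $s$ and $t$ are physical polarisations at $x=0$. Hence, by \eqref{eq:H},
\begin{equation}
P=\tfrac12\left(\|s\|^2+\|t\|^2\right)|\partial_x|+xP_1+P_0\,,
\end{equation}
where $P_1$ and $P_0$ have orders one and zero. The last two terms contribute at most $C\|x\chi\|_{H^1}\|\chi\|_{L^2}+C\|\chi\|_{L^2}^2=O(e^2)$, which gives \eqref{eq:var}.

We also have $\|u\|_{1/2}^2=O([\chi]^2+e^2)$. For the plateau this tends to zero, so by (iii) a reference does not respond to $u$ in the limit.

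\section{Electromagnetism}
The photon shows the argument in its simplest form. Here $u=(\delta A,\delta E)$, with $E$ a density, and $g_\eta=(d\eta,0)$. Take a non-zero $f$ with vanishing integral over $\gamma$, and let
\begin{equation}
-\Delta\eta=f\,,\qquad m=\langle f,\eta\rangle=\|D\eta\|^2\,,
\end{equation}
where $D_i$ and $\Delta$ are the covariant derivative and Laplacian of $\gamma$.

Extend $\eta$ independently of $x$, and consider $u=(\chi_{\textrm{p}}\,d\eta,0)$. It satisfies Gauss' law and equals $g_\eta$ for $|x|<\epsilon$. Any estimate for $f$ therefore has $W(w_\epsilon,u)\to m$. By \eqref{eq:var}, $\Var\hW(u)=\pi m/2\ell+O(\ell^{-2})$, and \eqref{eq:Rob} gives
\begin{equation}
\Var X_\epsilon\geq\frac{m}{2\pi}\,\ell+o(\ell)\,.
\label{eq:EM}
\end{equation}

To attain this bound take $w_\epsilon=(0,E)$, with $E^i=\chi_{\textrm{s}}'\sqrt h\,D^i\eta$ and $E^x=\chi_{\textrm{s}}\sqrt h\,f$, and with $h$ evaluated at $x=0$. Gauss' law holds. The part of $W(w_\epsilon,u)$ that comes from the narrow peak of $-\chi_{\textrm{s}}'$ is an average of $\int\sqrt h\,D^i\eta\,\delta A_i$ over $|x|<\epsilon$, and obeys (i) and (ii). The rest obeys (iii). By \eqref{eq:var} the variance is $m\ell/2\pi+O(1)$.

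So the gauge parameter of the photon on $\gamma$ is always rough. The logarithm is the one that Donnelly and Wall found in the distribution of the normal electric field \cite{DW}. Gravity differs in two ways: its constraints couple the polarisations, and the analogue of $m$ can vanish.

\section{General Relativity}
Let the background be an Einstein spacetime of dimension $D\geq4$, with any cosmological constant. We set $8\pi G=1$, so that $\mu=1/4$, and restore $G$ in the results by writing $1/2\pi=4G$. The data are the metric $q_{IJ}$ of $\Sigma$ and $\pi^{IJ}=\frac12\sqrt q\,(\cK^{IJ}-\cK q^{IJ})$, with $\cK_{IJ}$ the extrinsic curvature of $\Sigma$. The constraints are
\begin{equation}
\mathcal H=\frac{2}{\sqrt q}\left(\pi^{IJ}\pi_{IJ}-\frac{\pi^2}{D-2}\right)-\frac{\sqrt q}{2}\,(R-2\Lambda)\,,\qquad\mathcal H_I=-2\nabla_J\pi^J{}_I\,,
\end{equation}
and $\Phi u=(\delta\mathcal H,\delta\mathcal H_I)$. A gauge parameter consists of a lapse $\zeta^0$ and a shift $\zeta^I=(\zeta^1,\zeta^i)$, where $\zeta^1$ is the component along $n=\partial_x$. We write $\delta_\zeta$ for variations along $g_\zeta$.

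The index $a=0,1$ labels the unit normals of $\gamma_x$, and is lowered with $\textrm{diag}(-1,1)$. The extrinsic curvatures are $K_{ij0}=\cK_{ij}$ and $K_{ij1}=\frac12\partial_xh_{ij}$, with traces $K_a$ and traceless parts $\bK_{ija}$. The normal connection is $a_i=\cK_{in}$. A tilde exchanges the normal components, $\tilde\zeta^a=(\zeta^1,\zeta^0)$.

On a slab $x_-<x<x_+$ the second identity in \eqref{eq:W} acquires the Regge--Teitelboim surface terms \cite{ReT},
\begin{equation}
W_{\textrm{slab}}(g_\zeta,u)=\int_{\textrm{slab}}\zeta\cdot\Phi u+Q^{x_+}_\zeta(u)-Q^{x_-}_\zeta(u)\,,
\label{eq:Green}
\end{equation}
\begin{equation}
Q^x_\zeta(u)=\int_{\gamma_x}\left[\lambda_\zeta\,\delta\sqrt h+\zeta^i\,\delta(\sqrt h\,a_i)-\sqrt h\,\tilde\zeta^a\left(\delta K_a+\tfrac12K^{ij}{}_a\,\delta h_{ij}\right)\right].
\label{eq:Q}
\end{equation}
Here $\lambda_\zeta=\partial_x\zeta^0+\zeta^1\cK_{nn}$ is the boost of the normal frame. Up to conventions this is the expression used in \cite{Camps}.\footnote{The surface term of \cite{ReT} is the integral of
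$\frac12\sqrt h\,[\zeta^0(n^I\nabla^J\delta q_{IJ}-\partial_x\tr\,\delta q)-n^I\nabla^J\zeta^0\,\delta q_{IJ}+\partial_x\zeta^0\,\tr\,\delta q]+2\zeta^I\delta\pi_I{}^x-\zeta^1\pi^{IJ}\delta q_{IJ}$.
To reach \eqref{eq:Q}, use $2\delta K_1=\partial_x\tr\,\delta q-n^I\nabla^J\delta q_{IJ}-D^i\delta q_{ni}-K^{ij}{}_1\delta h_{ij}$ in the lapse terms. In the shift terms use $2\zeta^I\pi_I{}^x=\sqrt h\,(\zeta^ia_i-\zeta^1K_0)$. At fixed $\zeta^I$, the normal and tangential projections in this formula vary by $\frac12\zeta^1\delta q_{nn}$ and $\zeta^1\delta q_n{}^i$.} We omit the superscript at $x=0$. Applying \eqref{eq:Green} to two gauge directions, both cut off before one end of the slab, shows that
\begin{equation}
Q^x_\zeta(g_\eta)=-Q^x_\eta(g_\zeta)\,.
\label{eq:anti}
\end{equation}
So $Q_\zeta(g_\eta)$ depends on each parameter only through its \emph{corner vector} $(\zeta^a,\zeta^i,\lambda_\zeta)$ on $\gamma$. Any corner vector can be extended to a gauge parameter.

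A corner vector changes the geometry of $\gamma$ by
\begin{align}
\tfrac12\delta_\zeta h_{ij}&=D_{(i}\zeta_{j)}+K_{ija}\zeta^a\equiv(\sigma_\zeta)_{ij}+\frac{\theta_\zeta}{D-2}\,h_{ij}\,,\nonumber\\
\delta_\zeta a_i&=D_i\lambda_\zeta+\cdots\,,\qquad\delta_\zeta K_a=-\Delta\zeta_a+\lambda_\zeta\tilde K_a+\cdots\,,
\label{eq:vars}
\end{align}
where the dots are at most of first order in $\zeta^a$ and $\zeta^i$. The first line defines the traceless shear $\sigma_\zeta$ and the expansion $\theta_\zeta$.

The simplest rules are linear in $\delta h_{ij}$, $\delta a_i$ and $\delta K_a$.\footnote{These are Bartnik's boundary data, and also the quantities matched in the codimension-2 junction conditions of \cite{EWcoarse}.} By \eqref{eq:Q}, each of them can be written in a unique way as
\begin{equation}
F_{\zeta,t}(u)=Q_\zeta(u)+\frac12\int_\gamma\sqrt h\,t^{ij}\,\delta h_{ij}\,,
\label{eq:F}
\end{equation}
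with $t^{ij}$ traceless. We call these \emph{corner rules}. Given $f=(f_a,f_i)$, we say that $(\zeta,t)$ has source $f$ if
\begin{equation}
F_{\zeta,t}(g_\eta)=Q_\zeta(g_\eta)+(t,\sigma_\eta)=\langle f,\eta\rangle\qquad\textrm{for all }\eta\,.
\label{eq:source}
\end{equation}
The right hand side does not involve $\lambda_\eta$. Taking $\eta$ to be a boost and using \eqref{eq:anti}, we see that such pairs have $\theta_\zeta=0$.

The central object is the following bilinear form on corner vectors:
\begin{equation}
L(\zeta,\eta)=Q_\zeta(g_\eta)+(\sigma_\zeta,\sigma_\eta)\,.
\label{eq:L}
\end{equation}
Its antisymmetric part is the symplectic form evaluated on two diffeomorphisms, and its symmetric part is non-negative. By \eqref{eq:anti} and \eqref{eq:Q}, the equation $L(\zeta,\cdot)=\langle f,\cdot\rangle$ reads
\begin{align}
\theta_\zeta&=0\,,&-\delta_\zeta a_i-D^j(\sigma_\zeta)_{ij}&=f_i\,,\nonumber\\
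\delta_\zeta K_1+(\bK_0+\bK_1)\cdot\sigma_\zeta&=f_0\,,&\delta_\zeta K_0+(\bK_0+\bK_1)\cdot\sigma_\zeta&=f_1\,.
\label{eq:Leq}
\end{align}

This system is elliptic in the sense of Douglis and Nirenberg \cite{Hormander}. Give weight $2$ to $\zeta^a$ and $\zeta^i$, weight $1$ to $\lambda_\zeta$, weight $-1$ to the first equation and weight $0$ to the others. By \eqref{eq:vars} the principal symbol is then block diagonal. The normal block sends $(\zeta^0,\zeta^1)$ to $|k|^2(\zeta^1,-\zeta^0)$. The other block is the Stokes system with pressure $\lambda_\zeta$. Its kernel would obey $k\cdot\zeta=0$ and $\frac12|k|^2\zeta_i=ik_i\lambda_\zeta$, and is therefore trivial.

Since $L(\zeta,\zeta)=\|\sigma_\zeta\|^2$, any zero mode of $L$ or of its transpose has $\sigma_\zeta=0$, and then $Q_\eta(g_\zeta)=0$ for all $\eta$. The two kernels thus coincide with the finite-dimensional space
\begin{equation}
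Z=\{\zeta:\ \delta_\zeta h_{ij}=\delta_\zeta a_i=\delta_\zeta K_a=0\}\,,
\end{equation}
which contains, for example, all Killing vectors. If $f\perp Z$, the Fredholm alternative gives smooth $\zeta_\pm$, unique up to $Z$, with
\begin{equation}
L(\zeta_+,\eta)=L(\eta,\zeta_-)=\langle f,\eta\rangle\qquad\textrm{for all }\eta\,.
\label{eq:pm}
\end{equation}
Setting $\eta=\zeta_\pm$ shows that the following quantities are equal, and we call them the \emph{mobility}:
\begin{equation}
m(f)=\langle f,\zeta_\pm\rangle=\|\sigma_{\zeta_\pm}\|^2\,.
\label{eq:m}
\end{equation}
If $f$ is not orthogonal to $Z$ we put $m(f)=\infty$.

We can now state the two main results. They hold for every state obeying (H), and are proved in the next three subsections.
\begin{quote}
{\bf Optimal variance.} {\it Every estimate for $f$ satisfies
\begin{equation}
\liminf_{\epsilon\to0}\frac{\Var X_\epsilon}{\log(1/\epsilon)}\geq4G\,m(f)\,.
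\label{eq:main}
\end{equation}
If $f\perp Z$, there is an estimate with $\Var X_\epsilon=4G\,m(f)\log(1/\epsilon)+O(1)$.}
\end{quote}
Call $\gamma$ \emph{sharp} if every normal $f\perp Z$ has an estimate of bounded variance.
\begin{quote}
{\bf Sharp boundaries.} {\it The surface $\gamma$ is sharp if and only if $K_{ija}=0$. In that case the only corner rule of bounded variance, up to the charges $Q_z$ with $z\in Z$, is the extremality condition $\delta K_a=0$.}
\end{quote}

\subsection{Solving the constraints near the surface}\label{sec:con}
We need to turn a pair $(\zeta,t)$ into a solution of the form \eqref{eq:form}. We treat two cases together. In the first, $(\zeta,t)$ has source $f$ and $\chi=\chi_{\textrm{s}}$. In the second, it has source zero and $\chi=\chi_{\textrm{p}}$.

Extend $\zeta$ off $\gamma$, choosing $\partial_x\zeta^I$ so that the $nn$ and $ni$ components of $\delta_\zeta q$ vanish on $\gamma$. Since $\theta_\zeta=0$, we then have $\delta_\zeta q=2\sigma_\zeta$ there. Define
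\begin{equation}
U=\chi\,g_\zeta+\left(0,\ \tfrac12\chi'\sqrt h\,t\right).
\label{eq:U}
\end{equation}
By \eqref{eq:e}, $U$ has the form \eqref{eq:form} with $s=\sigma_\zeta$, but it is not yet a solution. We will show:
\begin{quote}
{\it There is a smooth $v$, supported in $|x|\leq5x_1$, with $\Phi(U+v)=0$ and $\|v\|_1=O(e)$. In the second case $v$ vanishes for $|x|\leq\epsilon$.}
\end{quote}

We first compute $\Phi U$. Let $F^x_{\zeta,t}$ denote \eqref{eq:F} evaluated on $\gamma_x$. For any solution $u$, eq.~\eqref{eq:Green} gives
\begin{equation}
W(U,u)=-\int dx\,\chi'\,F^x_{\zeta,t}(u)\,.
\label{eq:WU}
\end{equation}
Take $u=g_\eta$. By \eqref{eq:anti}, and after integrating by parts along $\gamma_x$,
\begin{equation}
F^x_{\zeta,t}(g_\eta)=\int_{\gamma_x}\left(\beta\cdot\eta-\alpha\,\partial_x\eta^0\right),
\end{equation}
where $\alpha$ and $\beta$ are smooth on the collar and independent of $\epsilon$. Eq.~\eqref{eq:source} says that $\alpha=0$ and $\beta=\sqrt h\,f$ at $x=0$. Comparing \eqref{eq:WU} with \eqref{eq:W},
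\begin{equation}
\Phi U=\left(\partial_x(\chi'\alpha),\,0\right)+\chi'\beta\,.
\label{eq:PhiU}
\end{equation}
In both cases $\alpha=O(x)$, and in the second also $\beta=O(x)$. Therefore, for every $p$,
\begin{equation}
\|\chi'\alpha\|_{L^2}=O(e)\,,\qquad\int dx\,|\chi'|\left(\|\alpha\|_{H^p(\gamma_x)}+\|\beta\|_{H^p(\gamma_x)}\right)=O(e)\,.
\label{eq:small}
\end{equation}

We cancel \eqref{eq:PhiU} by treating the constraints as evolution equations in $x$, in the spirit of \cite{Racz}. Make the ansatz $v_1=(\delta q,\delta\pi)$ with
\begin{equation}
\delta q=\psi\left(h+(5-2D)\,dx^2\right),\qquad\delta\pi^{IJ}=\sqrt q\left(\rho\,q^{IJ}+2n^{(I}Y^{J)}\right),
\end{equation}
where $Y$ is tangent to $\gamma_x$. The principal part of $\delta R$ is $\nabla^I\nabla^J\delta q_{IJ}-\nabla^2\tr\,\delta q$, and we find
\begin{align}
\delta\mathcal H&=\tfrac{D-2}{2}\sqrt q\left(\partial_x^2\psi-\Delta\psi\right)+\cdots\,,\nonumber\\
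\delta\mathcal H_x&=-2\sqrt q\left(\partial_x\rho+D_iY^i\right)+\cdots\,,\qquad\delta\mathcal H_i=-2\sqrt q\left(\partial_xY_i+D_i\rho\right)+\cdots\,.
\end{align}
The dots contain $\psi$, its first derivatives, and $\rho$ and $Y$ undifferentiated. In the variables
\begin{equation}
\Psi=\left(\psi,\ \ \partial_x\psi+\frac{2\chi'\alpha}{(D-2)\sqrt q},\ \ D_i\psi,\ \ \rho,\ \ Y\right),
\end{equation}
the equation $\Phi v_1=-\Phi U$ is a linear symmetric hyperbolic system in $x$, on the closed manifold $\gamma$. Its source is $\chi'$ times a linear combination of $\alpha$, $D_i\alpha$ and $\beta$, with no $\chi''$.

Solve it with $\Psi=0$ at $x=0$. The energy estimate and \eqref{eq:small} give $\|\Psi\|_{H^p(\gamma_x)}=O(e)$ for every $p$, uniformly in $|x|\leq5x_1$. Hence $\|v_1\|_1=O(e)$ on that region. In the second case the source vanishes for $|x|\leq\epsilon$, and so does $v_1$.

It remains to cut the solution off. Let $u'=U+b(x/2x_1)\,v_1$. The error $r=\Phi u'$ is supported in $2x_1\leq|x|\leq4x_1$. There $\Psi$ obeys the homogeneous system, so all derivatives of $r$ are $O(e)$. We remove it with the linear gluing theorem of Corvino--Schoen and Chru\'sciel--Delay \cite{CS,CD}:\footnote{See \cite{Hintz} for its use in this linear form, and \cite{IMOT} for explicit solution operators.}
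\begin{quote}
Let $V\subset\Sigma$ be open, connected and relatively compact, with smooth boundary. Let $r$ be smooth and compactly supported in $V$. If $\int\kappa\cdot r=0$ for every $\kappa$ with $g_\kappa=0$ on $V$, then $r=\Phi v_2$ for a smooth $v_2$ supported in $\bar V$.
\end{quote}
Such $\kappa$ are the initial data of Killing vectors. For $r$ supported in a fixed compact set, the open mapping theorem for Fr\'echet spaces lets us choose $v_2$ with $\|v_2\|_1\leq C\|r\|_{C^p}$ for some $p$.

In the first case take $V=\{|x|<5x_1\}$. The orthogonality condition follows from \eqref{eq:W}, because $u'$ has compact support in $V$.

In the second case we must stay away from $\gamma$, so we glue on each side separately. Killing data on a connected set are determined by their first jet at one point. The dimension of their space on $V_c=\{c<x<5x_1\}$ is therefore finite, and cannot grow as $c$ decreases. So we can fix $0<c<x_1$ such that every $\kappa$ on $V_c$ extends to $0<x<5x_1$. For $\epsilon<c$, apply \eqref{eq:Green} to the slab $\epsilon/2<x<5x_1$. Near its inner end $u'=g_\zeta$, and thus
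\begin{equation}
\int_{V_c}\kappa\cdot r=Q^{\epsilon/2}_\kappa(g_\zeta)=-Q^{\epsilon/2}_\zeta(g_\kappa)=0\,.
\end{equation}
The theorem applies on $V_c$, and likewise for $x<0$.

In both cases $v=b(x/2x_1)\,v_1-v_2$ has the required properties.

\subsection{The optimal rule}
Let $(\zeta,t)$ have source $f$, and let $w_\epsilon=U+v$ be the solution built with the step. Then $\hW(w_\epsilon)$ is an estimate for $f$. To see this, split $-\chi_{\textrm{s}}'$ in \eqref{eq:WU} into two parts. The peak at the origin has unit integral and gives an average of $F^x_{\zeta,t}$ over $|x|<\epsilon$, which obeys (i) and (ii). The other part is smooth and independent of $\epsilon$, so it gives the integral of $u$ against a fixed smooth tensor. This term and $W(v,u)$ obey (iii). From \eqref{eq:semi} and \eqref{eq:var} we obtain the variance of an arbitrary corner rule:
\begin{equation}
\Var X_\epsilon=4G\left(\|\sigma_\zeta\|^2+\|t\|^2\right)\log(1/\epsilon)+O(1)\,.
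\label{eq:corner}
\end{equation}

Next let $(\eta,t')$ have source zero, and let $u_\epsilon$ be the solution built with the plateau. It equals $g_\eta$ for $|x|\leq\epsilon$, and $\|u_\epsilon\|_{1/2}\to0$. For \emph{any} estimate for $f$, conditions (i)--(iii) then give $W(w_\epsilon,u_\epsilon)\to\langle f,\eta\rangle$. Inserting \eqref{eq:var} in \eqref{eq:Rob},
\begin{equation}
\Var X_\epsilon\geq\frac{\ell}{2\pi}\,\frac{\langle f,\eta\rangle^2+o(1)}{\|\sigma_\eta\|^2+\|t'\|^2+O(1/\ell)}\,.
\label{eq:lower}
\end{equation}

If $f$ is not orthogonal to $Z$, choose $\eta\in Z$ with $\langle f,\eta\rangle\neq0$, and $t'=0$. The variance is then at least of order $\ell^2$, which proves \eqref{eq:main} in this case.

If $f\perp Z$, put $\zeta_e=\frac12(\zeta_++\zeta_-)$ and $\zeta_o=\frac12(\zeta_+-\zeta_-)$. By \eqref{eq:anti}, the two equations \eqref{eq:pm} are
\begin{equation}
\pm Q_{\zeta_\pm}(g_\eta)+(\sigma_{\zeta_\pm},\sigma_\eta)=\langle f,\eta\rangle\,.
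\end{equation}
Half their sum says that $(\zeta_o,\sigma_{\zeta_e})$ has source $f$. Half their difference says that $(\zeta_e,\sigma_{\zeta_o})$ has source zero. Moreover, by \eqref{eq:m},
\begin{equation}
\|\sigma_{\zeta_e}\|^2+\|\sigma_{\zeta_o}\|^2=m(f)\,,\qquad\langle f,\zeta_e\rangle=m(f)\,.
\end{equation}
Using the first pair in \eqref{eq:corner} gives an estimate with variance $4G\,m(f)\log(1/\epsilon)+O(1)$. Using the second in \eqref{eq:lower} gives \eqref{eq:main}, which is trivial if $m(f)=0$. This proves the first main result.

In particular a corner rule is optimal. Neither higher derivatives nor access to the whole layer $|x|<\epsilon$ can lower the coefficient of the logarithm.

\subsection{Sharp surfaces are totally geodesic}
By the first result, $f$ has an estimate of bounded variance exactly when $m(f)=0$.

Suppose that $K_{ija}=0$. Then $\delta_\eta K_a=(J\eta)_a$ depends only on the normal components of $\eta$, and $J$ is the self-adjoint Jacobi operator. A purely normal $\zeta$, with $\zeta^i=\lambda_\zeta=0$, has no shear, and
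\begin{equation}
L(\zeta,\eta)=-L(\eta,\zeta)=-\langle J\eta,\tilde\zeta\rangle\,.
\end{equation}
So $L$ does not mix normal corner vectors with the others. For normal $f\perp Z$ we may take $\zeta_+$ to be normal, and $m(f)=0$. Hence $\gamma$ is sharp.

By \eqref{eq:corner}, a corner rule for $f$ has bounded variance only if $t=\sigma_\zeta=0$. Then $\zeta$ solves \eqref{eq:Leq}, so $\zeta=\zeta_++z$ with $z\in Z$. The rule is $-\int\sqrt h\,\tilde\zeta_+^a\,\delta K_a+Q_z$, as claimed.

For the converse we prove a local statement. Let $O\subset\gamma$ be open, and suppose that $m$ vanishes on a subspace of finite codimension in the normal sources supported in $O$. We show that $K_{ija}=0$ on $O$.

Let $\zeta[f]$ be given by a generalised inverse of the elliptic system \eqref{eq:Leq}, and set $Tf=\frac12\delta_{\zeta[f]}h$. For $f\perp Z$ we have $\theta_\zeta=0$, so $m(f)=\|Tf\|^2$. The assumption implies that $T$ has finite rank on normal sources supported in $O$.

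On the other hand, $T$ is pseudodifferential. Because the principal symbol of $L$ is block diagonal, the map from a normal $f$ to $\zeta^i$ has order $-3$. The map to $\zeta^a$ has order $-2$ and symbol $z^a=(-f_1,f_0)/|k|^2$. By \eqref{eq:vars}, $T$ has order $-2$ and principal symbol
\begin{equation}
K_{ija}\,z^a+k_{(i}\,y_{j)}
\label{eq:symbol}
\end{equation}
for some $y_j$. An operator of finite rank is compact from $H^{-2}$ to $L^2$, so \eqref{eq:symbol} vanishes over $O$. Given any tangent vector $\tau^i$, we can choose $k\neq0$ orthogonal to it, since $\gamma$ has dimension at least two. Contracting \eqref{eq:symbol} with $\tau^i\tau^j$ gives $K_{ija}\tau^i\tau^jz^a=0$. As $\tau$ and $z$ are arbitrary, $K_{ija}=0$ on $O$. This proves the second main result.

\subsection{Extremal surfaces and spheres}
We close with three applications.

First, consider the extremality rule itself, on an extremal surface. If $J\phi=f$, this rule is $\int\sqrt h\,\phi^a\delta K_a$. It has the form \eqref{eq:F} with $\zeta^a=-\tilde\phi^a$ and $t_{ij}=-\bK_{ija}\phi^a$. Eq.~\eqref{eq:corner} gives
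\begin{equation}
\Var X_\epsilon=4G\left(\|\bK_{ija}\phi^a\|^2+\|\bK_{ija}\tilde\phi^a\|^2\right)\log(1/\epsilon)+O(1)\,.
\label{eq:HRT}
\end{equation}
The $t$ term here comes from the combination $\bK^{ij}{}_a\,\delta\bar h_{ij}$ that was set to zero in \cite{Camps}. In the quantum theory it is one of two sources of roughness. The other is the shear caused by displacing the surface.

Second, eq.~\eqref{eq:corner} with $f=0$ gives the fluctuations of all gauge-invariant corner data. On a totally geodesic surface we may take $\zeta=0$ and any divergence-free traceless $t$. We find
\begin{equation}
\Var\!\int_\gamma\sqrt h\,t^{ij}\,\delta h_{ij}=16G\,\|t\|^2\log(1/\epsilon)+O(1)\,.
\end{equation}
Thus the transverse traceless part of the conformal metric, which labels the sectors of \cite{Camps} on such a surface, has the covariance of white noise at leading order.

Third, consider a sphere of radius $r>r_s$ on a static slice of the four-dimensional Schwarzschild geometry. Here $K_0=0$, $\bK_{ija}=0$ and $K_1=\frac2r\sqrt{1-r_s/r}$. Let $\mathcal Y$ be a real spherical harmonic of degree $j\geq2$, normalised on the unit sphere, and let $\nu=j(j+1)$. The source $f_0=\mathcal Y/r^2$ measures the corresponding harmonic of the displacement in proper time.

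Put $\zeta^1=c_1\mathcal Y$ and $\zeta^i=c_2D^i\mathcal Y$. We have $\delta_\zeta K_1=(-\Delta+\partial_xK_1)\zeta^1$ with $\partial_xK_1=(3r_s/r-2)/r^2$. The two equations in the left column of \eqref{eq:Leq} become
\begin{equation}
\nu\,c_2=2r\sqrt{1-r_s/r}\;c_1\,,\qquad\left(\nu-2+3r_s/r\right)c_1=1\,.
\end{equation}
The other two fix $\zeta^0$ and $\lambda_\zeta$. They are solvable because, by \eqref{eq:anti}, their matrix is proportional to the transpose of this invertible one. Since $\|\sigma_\zeta\|^2=c_2^2\,\nu(\nu-2)/2r^2$, the optimal variance is
\begin{equation}
\Var X_\epsilon=8G\,\frac{(1-r_s/r)\,(\nu-2)}{\nu\left(\nu-2+3r_s/r\right)^2}\,\log(1/\epsilon)+O(1)\,.
\end{equation}
The denominator is familiar from the Zerilli potential \cite{Zerilli}. The coefficient vanishes as the sphere approaches the bifurcation surface, and in flat space it is $8G/[(j-1)j(j+1)(j+2)]$. A radial source gives $c_1=c_2=0$ instead. These harmonics of a sphere are therefore sharp in radius and rough in time.

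\section{Discussion}
We have determined how well the boundary of a gravitational subregion can be located in the presence of gravitons. The least possible variance is $4G\,m(f)\log(1/\epsilon)$, and the logarithm is absent for all normal displacements orthogonal to $Z$ only on totally geodesic surfaces. Bifurcation surfaces of Killing horizons are the main examples.

This refines the conclusion of \cite{Camps} in two directions. If the boundary is required to be sharp, extremality is indeed necessary, now against all competing rules, but it is not sufficient. If a logarithm is tolerated, extremality is not needed at all. Every closed surface has a corner rule that fixes its position up to the finite-dimensional space $Z$, and so classically every surface can be held in place. The difficulty raised in \cite{Camps} for quantum extremal surfaces and for the generalised second law, that both involve non-extremal surfaces, does not arise at the level of locating the subregion.

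Eq.~\eqref{eq:HRT} bears on the prescription of \cite{CLP}. On a closed extremal surface with $\bK_{ija}\neq0$, the operator-valued displacement used there has infinite variance even after smearing along the surface. Eq.~\eqref{eq:main} shows that changing the rule cannot remove this divergence. The effect is invisible on a Killing horizon. The second-order area is quadratic in the displacement, so we expect it to contain a related divergence involving $J^{-1}$. We have not computed this, nor whether it cancels against $S_{\textrm{bulk}}$.

The operator $L$ has a simple interpretation. Restoring $G$, its symmetric part is $\|\sigma_\zeta\|^2/8\pi G$, the dissipation of a fluid with the shear viscosity $1/16\pi G$ of the membrane paradigm \cite{PT}. The boost plays the role of a pressure that makes the fluid incompressible. The antisymmetric normal block is of the kind that underlies 't~Hooft's commutators for horizon positions \cite{tHooft}. A logarithmic variance proportional to a mobility is also what one finds for a Brownian particle in an Ohmic bath at zero temperature \cite{HA}. In this sense \eqref{eq:intro} is a fluctuation-dissipation relation, valid for surfaces that need not lie on any horizon.

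Our analysis is at leading order in $G$, which is sent to zero before $\epsilon$, and at fixed $f$. It covers vacuum backgrounds and closed surfaces. Surfaces anchored on the boundary of AdS would require a Fredholm theory for $L$ with conditions at infinity. On backgrounds with matter, a displacement of $\gamma$ also changes the values of the matter fields on it, and we expect this to add further terms to the symmetric part of $L$.

\end{document}
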